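# ITERATED ORBIFOLDS AND BOUNDARY CONDITIONS THAT PRESERVE ONLY THE VIRASORO ALGEBRA

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct elementary conformal boundary conditions with finite $g$-factor that break the chiral algebra of a theory with $c>1$ down to its Virasoro subalgebra. Their boundary states are explicit, and arise from a flat brane by alternating cyclic orbifolds with SU(2) rotations. They exist for every rational torus of dimension $d\ge4$, for the rational tori of dimension two and three whose chiral lattice rationally represents 2, and for a family of irrational two-tori. In the rational case a single bulk theory has families of them of arbitrarily large dimension.

## 1. Boundary conditions and unbroken chiral algebras

A conformal boundary condition has to preserve the Virasoro algebra, and need not preserve anything else. Exact constructions nevertheless tend to rely on a much larger unbroken algebra. Fuchs and Schweigert [1,2] treated the case where this is the fixed algebra of a finite abelian group. They obtained the reflection coefficients as the one-dimensional representations of a classifying algebra, and suggested that a limit over ever smaller subalgebras would yield all conformal boundary conditions. Classifying algebras have since been constructed for every rational subalgebra [3,4]. For discrete inclusions, which cover the fixed algebras of compact groups, a compact hypergroup plays a similar role [5]; see also [6].

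The opposite extreme, in which only the Virasoro algebra survives, is well understood for $c\le1$, where the free boson provides continuous families [7–11]. For $c>1$ it is known that the generalized symmetries of a chiral algebra, taken all together, fix only the Virasoro algebra [5, Theorem 4.15]. This does not produce an individual boundary condition, nor does it control the $g$-factor. There are exact boundary states at $c=2$ that break the U(1) currents [12,13], and there is numerical evidence for boundary conditions of candidate theories without extended symmetry [14]. But we know of no exact boundary condition with finite $g$, in a compact unitary theory with $c>1$, that has been shown to preserve only the Virasoro algebra.

In this letter we obtain such boundary conditions by iterating the abelian orbifold step. Consider $d\ge2$ free bosons with Narain lattice $\Lambda$. Assume that the purely left-moving vectors of $\Lambda$ form a lattice of rank $d$, so that the theory is rational, and that their rational span contains a vector $\alpha$ with $\alpha^2=2$. For $d\ge4$ the second assumption is automatic, because an indefinite rational quadratic form in five or more variables represents zero [15]. Both assumptions hold for the simply laced WZW models at level one. Our result is the following.

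*For every $n\ge d+1$ the theory has a family of unitary conformal boundary conditions, parametrized real-analytically by an open subset of $\mathbb R^{2n+2}$, with these properties:*

- *They are elementary and pairwise inequivalent.*
- *They have the same finite $g$-factor, and their boundary states are given by formula (7) below.*
- *The only holomorphic fields they preserve, for any choice of gluing map, are the Virasoro descendants of the vacuum.*

The combination of an SU(2) rotation with a shift orbifold comes from the $c=1$ constructions [8,10], and the dualities we use are those of [16]. What is new is to let SU(2) act along directions that meet at irrational angles, and to determine the symmetry that remains. Our field-theoretic input consists of the standard rules for boundary states listed in section 3. Section 6 verifies the factorization constraint directly, without appeal to the open string channel.

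## 2. Examples

The smallest rational example is $\mathrm{SU}(2)_1\times\mathrm{SU}(2)_1$, with $c=2$. A chiral $\mathbb Z_5$ orbifold returns this theory to itself. The associated duality operator is $D=\sqrt5\,sP$. Here $P$ projects on the $\mathbb Z_5$-invariant states, and $s$ acts on the two left-moving Cartan currents by the reflection
$$s=\frac15\begin{pmatrix}3&-4\\-4&-3\end{pmatrix}.$$
Let $B_*$ be a Dirichlet brane. Let $k_0,k_1,k_2$ be left-moving rotations in the first SU(2), each tilting the Cartan axis by an angle between $0$ and $\pi/3$. Then
$$|B\rangle=D\,k_2\,D\,k_1\,D\,k_0\,|B_*\rangle \tag{1}$$
is elementary, has $g=5^{3/2}g_*$, and preserves only the $c=2$ Virasoro algebra. Each further factor $kD$ adds two moduli.

Our second example has an irrational bulk theory and needs only one orbifold. Take a rectangular two-torus with radii $R_{\rm sd}$ and $rR_{\rm sd}$, where $R_{\rm sd}$ is the self-dual radius. Assume that $r^2$ and $\frac1\pi\arctan r$ are irrational, which excludes only countably many $r$. Let $B_*$ be a D1-brane along the diagonal. Let $k$ and $\bar k$ be left- and right-moving SU(2) rotations of the first circle, with tilts between $0$ and $\pi/3$, and let $z$ be the half-period shift of that circle. Then
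$$|B\rangle=\tfrac1{\sqrt2}\,(1+z)\,k\,\bar k\,|B_*\rangle \tag{2}$$
is an elementary boundary state of the torus with radii $R_{\rm sd}/2$ and $rR_{\rm sd}$. It has $g=\sqrt2\,g_*$, and it too preserves only the Virasoro algebra. This is proved at the end of section 5.

## 3. Shift orbifolds – a summary

Let $\Gamma$ and $\Gamma'$ be Narain lattices, put $\Gamma_0=\Gamma\cap\Gamma'$, and suppose that $\Gamma/\Gamma_0$ is cyclic of order $m$. The character group $Z$ of $\Gamma/\Gamma_0$ acts by phases on the states of the $\Gamma$-theory, and the $\Gamma'$-theory is the orbifold by $Z$. Its untwisted sector consists of the states with charges in $\Gamma_0$. We write $P$ for the projection on these.

We use three standard rules.

**(a)** A unitary bulk symmetry $k$ maps an elementary boundary condition $B$ to another one, with $|kB\rangle=k|B\rangle$.

**(b)** The annulus amplitude ${\rm A}_{B,B'}$ counts open string states. For elementary $B$ and $B'$, the number $N(B,B')$ of states of weight zero is $1$ if $B=B'$ and $0$ otherwise.

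**(c)** A boundary condition $B$ of the $\Gamma$-theory gives a boundary condition $B^Z$ of the orbifold [1,17], with
$$|B^Z\rangle=m^{-1/2}\sum_{z\in Z}z|B\rangle=\sqrt m\,P|B\rangle,\qquad {\rm A}_{B^Z,B'^Z}=\sum_{z\in Z}{\rm A}_{B,zB'}. \tag{3}$$

Rule (c) describes fusion with a topological interface [18], and so requires no symmetry of $B$ beyond conformal invariance. By (b) and (c), *$B^Z$ is elementary whenever $B$ is elementary and $zB\ne B$ for all $z\neq1$.*

Two orbifolds will be needed. The first connects $\Lambda$ with a theory that has an SU(2) symmetry. We identify $\alpha$ with $(\alpha,0)$, let $\ell$ be its order modulo $\Lambda$, and set
$$\Lambda_\alpha=\{\gamma\in\Lambda\mid\alpha\cdot\gamma\in\mathbb Z\},\qquad\Gamma=\Lambda_\alpha+\mathbb Z\alpha .$$
The lattice $\Gamma$ is even, and $\Lambda_\alpha=\Gamma\cap\Lambda$ has index $\ell$ in both $\Lambda$ and $\Gamma$. Thus $\Gamma$ is a Narain lattice, and the $\Lambda$-theory is a $\mathbb Z_\ell$ orbifold of the $\Gamma$-theory. We denote the resulting operation (3) by $F$. It is the identity if $\alpha\in\Lambda$.

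The left-moving sublattice $L$ of $\Gamma$ has rank $d$ and contains $\alpha$. So the current $H=\alpha\cdot J$ and the vertex operators $E^\pm$ of charge $\pm\alpha$ generate a left-moving symmetry group $K\cong\mathrm{SU}(2)$.

The second orbifold maps the $\Gamma$-theory to itself. Pick a non-zero $u\in2(L\cap\alpha^\perp)$ and put
$$v=\alpha+u,\qquad m=v^2/2,\qquad s(\lambda)=\lambda-\frac{v\cdot\lambda}{m}\,v . \tag{4}$$
Then $m$ is odd, $m\ge5$, and $\alpha\cdot v=2$. In particular $v$ is primitive. The reflection $s$ acts on left-movers only, and
$$\Gamma\cap s\Gamma=\{\gamma\in\Gamma\mid v\cdot\gamma\in m\mathbb Z\}.$$
This sublattice is preserved by $s$. The orbifold group is generated by $\exp(2\pi i\,v\cdot J_0/m)$.

The reflection lifts to a unitary isomorphism, again called $s$, from the $s\Gamma$-theory to the $\Gamma$-theory. We choose the lift to be trivial on the right-moving chiral algebra. The combined operation is $D=\sqrt m\,sP$. Its image consists of $Z$-invariant states.

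In both cases the quotient $\Gamma/\Gamma_0$ is generated by the class of $\alpha$. Hence *every non-trivial element of the orbifold group multiplies $E^\pm$ by a non-trivial phase.*

Finally, let $V$ and $\bar V$ be the left and right chiral algebras. We write the component of a boundary state in $V\otimes\bar V$ as
$$g\sum_i T_Be_i\otimes\Theta e_i . \tag{5}$$
Here $\{e_i\}$ is an orthonormal basis of $\bar V$, and $\Theta$ is the usual antiunitary conjugation. The map $T_B:\bar V\to V$ intertwines the Virasoro actions and fixes the vacuum. Its matrix elements are the reflection coefficients of the fields in $V\otimes\bar V$. For the boundary conditions of [1] it is an automorphism, namely the automorphism type. For ours it will be a contraction.

## 4. The boundary states

Choose non-zero vectors $u_1,\dots,u_n\in2(L\cap\alpha^\perp)$ such that $u_2,\dots,u_d$ are linearly independent. Let $v_j,m_j,s_j,Z_j,P_j,D_j$ be the corresponding data from section 3.

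For $x=(\theta,\varphi)$ define
$$k(x)=\exp\!\big[\tfrac\theta2\,(e^{-i\varphi}E^-_0-e^{i\varphi}E^+_0)\big]\in K .$$
This rotation fixes the currents orthogonal to $\alpha$, and
$$k(x)H=\cos\theta\,H+\sin\theta\,(e^{i\varphi}E^++e^{-i\varphi}E^-). \tag{6}$$
We take $k_j=k(x_j)$ for $j=0,\dots,n$, with
$$0<\theta_j<\pi/3,\qquad 0<\varphi_j<2\pi/M,\qquad M=\max(\ell,m_1,\dots,m_n).$$
Let $B_*$ be a Dirichlet brane of the $\Gamma$-theory, with gluing matrix $\Omega\in\mathrm O(d)$. Set $B_0=k_0B_*$ and $B_j=k_jD_jB_{j-1}$. The boundary conditions announced in section 1 are $B=FB_n$, that is,
$$|B\rangle=F\,k_nD_n\,k_{n-1}\cdots k_1D_1\,k_0\,|B_*\rangle,\qquad g=g_*\sqrt{\ell\,m_1\cdots m_n}. \tag{7}$$
Each operator in (7) preserves the finite-dimensional spaces of fixed conformal weights, as far as the states on which it acts are concerned. So every reflection coefficient is a finite product of matrices, and depends analytically on the $x_j$.

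The map $T_*$ of the Dirichlet brane is a partial isometry. It acts by $\Omega$ on the oscillators. It sends the Fock space of charge $\bar\lambda$ to that of charge $\Omega\bar\lambda$ if $\Omega\bar\lambda\in L$, and to zero otherwise. The maps $T_j=T_{B_j}$ obey
$$T_0=k_0T_*,\qquad T_j=k_js_jP_jT_{j-1}, \tag{8}$$
and are therefore contractions. The right chiral algebra of the $\Lambda$-theory is contained in $\bar V$, and $T_B$ is the restriction of $T_n$ to it, followed by a projection.

We now show that all these boundary conditions are elementary. Let $\mathfrak h\subset V$ and $\bar{\mathfrak h}\subset\bar V$ be the spans of the $d$ U(1) currents. We claim that
$$T_j\,\bar{\mathfrak h}=k_j\,\mathfrak h . \tag{9}$$
This is clear for $j=0$. The projection $P_j$ annihilates $E^\pm$, so by (6) the map $P_jk_{j-1}$ acts on $\mathfrak h$ as the matrix
$$Q(\theta_{j-1})=1-\tfrac12(1-\cos\theta_{j-1})\,\alpha\alpha^{\rm t}.$$
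This matrix is invertible, and $s_j\mathfrak h=\mathfrak h$, so (9) follows by induction. The same computation gives the reflection coefficients of the fields $J^a\bar J^b$ in closed form:
$$Q(\theta_n)\,s_n\,Q(\theta_{n-1})\cdots s_1\,Q(\theta_0)\,\Omega .$$

By (6), the subspace $k(x)\mathfrak h$ determines $\theta$ and $\varphi$ modulo $2\pi$ when $0<\theta<\pi/2$. Let $z\ne1$ belong to the orbifold group that is applied to $B_j$, and let $m$ be the order of that group. Then $z$ shifts $\varphi_j$ by a multiple of $2\pi/m$ that is non-zero modulo $2\pi$. Therefore
$$T_{zB_j}\bar{\mathfrak h}=z\,k_j\mathfrak h\ne k_j\mathfrak h ,$$
and so $zB_j\ne B_j$. By the criterion of section 3 and induction, every $B_j$ is elementary, and so is $B$.

## 5. Preserved symmetries

A quasi-primary field $a\in V$ of weight $h$ is preserved if there is a quasi-primary $b\in\bar V$ of the same weight with
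$$\big(a_p-(-1)^h\,b_{-p}\big)|B\rangle=0\qquad\text{for all modes }p .$$
Nothing is assumed about the relation between $a$ and $b$. Insert (5). Taking $p=-h$ and projecting on the right vacuum gives $a=\pm T_Bb$. Taking $p=h$ and projecting on the left vacuum gives $\|b\|=\|T_B^\dagger\Theta a\|$. Since $T_B$ is a contraction, $\|a\|\le\|b\|\le\|a\|$. It is thus enough to prove
$$\|T_nb\|=\|b\|\quad\Longrightarrow\quad T_nb\in\mathrm{Vir}, \tag{10}$$
where Vir is the Virasoro vacuum module in $V$.

We begin with a property of free bosons. Let $\mathcal F\subset V$ be the neutral Fock space. For a non-zero $\beta\in\mathbb R^d$, let $U_\beta\subset\mathcal F$ be the subalgebra generated by the $c=1$ stress tensor of the boson along $\beta$ and by the currents orthogonal to $\beta$. The SU(2)-invariant part of the $\mathrm{SU}(2)_1$ vacuum module is its Virasoro subalgebra [19]. Hence
$$V^K\cap\mathcal F=U_\alpha . \tag{11}$$
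When $\beta$ runs over the simple roots of a Lie algebra, intersections of this type are the familiar way to define W-algebras [20]. For irrational angles we find instead:

*Let $\beta_1,\dots,\beta_d$ be a basis of $\mathbb R^d$, with $d\ge2$, in which the angle between any two consecutive vectors is an irrational multiple of $\pi$. Then*
$$U_{\beta_1}\cap\dots\cap U_{\beta_d}=\mathrm{Vir}. \tag{12}$$

Clearly Vir lies in the intersection. Conversely, let $a$ lie in it. Then $a$ is fixed by the reflection along each $\beta_j$. Its stabilizer in $\mathrm O(d)$ is closed, and so contains all rotations in the plane of $\beta_{j-1}$ and $\beta_j$. These rotations generate $\mathrm{SO}(d)$. Indeed, the rotations of a subspace of dimension at least two, together with those of a plane meeting it in a line, generate the rotations of their span. Thus $a$ is an $\mathrm O(d)$-invariant element of $U_\beta$, where we take $\beta=\beta_1/|\beta_1|$.

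Identify $\mathcal F$ with the polynomials in vector variables $w_0,w_1,\dots$, where $w_k$ stands for $J_{-k-1}$. As in [21], we filter by polynomial degree. Write $\xi_k=\beta\cdot w_k$, let $y_k$ be the transverse part of $w_k$, and put
$$t_k=\sum_{i+j=k}\xi_i\xi_j,\qquad q_k=\sum_{i+j=k}w_i\cdot w_j .$$
Up to operators that preserve the degree, the Virasoro mode $L_{-k-2}$ multiplies by $q_k/2$. The corresponding mode of the boson along $\beta$ multiplies by $t_k/2$.

The $t_k$ and the components of the $y_k$ are algebraically independent, because $\xi_k$ first occurs in $t_k$. So the ordered monomials that span $U_\beta$ have linearly independent leading parts. It follows that the part of $a$ of highest degree is an $\mathrm O(d)$-invariant polynomial that can be written as a polynomial in the $t_k$ and $y_k$.

Let $R_N$ be the ring of all such polynomials that depend only on $w_0,\dots,w_N$, and let $R_{-1}=\mathbb C$. We claim that
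$$R_N=\mathbb C[q_0,\dots,q_N].$$
The $q_k$ with $k\le N$ do lie in $R_N$. For the converse, let $f\in R_N$. It involves no $t_k$ with $k>N$, since for the largest such $k$ we would have $\partial f/\partial\xi_k=2\xi_0\,\partial f/\partial t_k\neq0$. It then involves no $y_k$ with $k>N$ either. Writing $\nabla$ for the gradient in $w_N$, we have
$$\beta\cdot\nabla f=2\,\xi_0\,f',\qquad f'=\partial f/\partial t_N .$$
So $\beta\cdot\nabla f$ vanishes wherever $\beta\cdot w_0=0$. By invariance the same is true for every real direction in place of $\beta$. At real points $\nabla f$ is therefore parallel to $w_0$, and we obtain the polynomial identity
$$\nabla f=2f'\,w_0 . \tag{13}$$
Both $\nabla f$ and $w_0$ transform as vectors, so $f'$ is invariant. Hence $f'$ is an element of $R_N$ of lower degree than $f$.

By induction on the degree, $f'$ is a polynomial in $q_0,\dots,q_N$. Let $\tilde f$ be a primitive of it with respect to $q_N$. Since $\nabla q_N=2w_0$ and $\nabla q_k=0$ for $k<N$, equation (13) gives $\nabla(f-\tilde f)=0$. Thus $f-\tilde f\in R_{N-1}$, and the claim follows by induction on $N$.

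The leading part of $a$ is therefore a polynomial in the $q_k$, and so is the leading part of an element of Vir. Subtracting this element lowers the degree and leaves an invariant vector in $U_\beta$. Repeating the argument shows that $a\in\mathrm{Vir}$, which proves (12).

We can now prove (10). Suppose that $\|T_nb\|=\|b\|$. Then none of the projections in (8) lowers the norm, so each acts trivially on the vector to which it is applied. Put $a_j=s_jP_jT_{j-1}b$. For $1\le j\le n-1$, the vector $a_j$ is fixed by $Z_j$, and $k_ja_j$ is fixed by $Z_{j+1}$. Thus $a_j$ is fixed by the closed group $G_j$ generated by $Z_j$ and $k_j^{-1}Z_{j+1}k_j$.

We show that $G_j$ contains $K$. By (4), each generator is an element of $K$ times an element of the torus generated by the currents orthogonal to $\alpha$. This torus commutes with $K$. The images of the two generators in SO(3) are rotations of odd order at least five, about axes that meet at the angle $\theta_j$.

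In a proper closed subgroup of SO(3), two such rotations have the same axis unless the subgroup is icosahedral. In that case distinct axes meet at the angle $\arccos(1/\sqrt5)$, which exceeds $\pi/3$. So $G_j$ maps onto SO(3). Its commutator subgroup lies in $K$ and also maps onto SO(3), and hence equals $K$.

It follows that $a_1,\dots,a_{n-1}$ are $K$-invariant, and that $a_{j+1}=s_{j+1}a_j$ for these $j$. Because $n-1\ge d$, the vectors
$$a_j=s_j\cdots s_2\,a_1,\qquad j=1,\dots,d,$$
are all $K$-invariant. Define $\beta_1=\alpha$ and $\beta_j=s_2\cdots s_j\,\alpha$. From (4) we find
$$\beta_j=\beta_{j-1}-\frac2{m_j}\,s_2\cdots s_{j-1}v_j,\qquad\beta_{j-1}\cdot\beta_j=2-\frac4{m_j}. \tag{14}$$
The first relation shows inductively that $\beta_1,\dots,\beta_j$ span the same space as $\alpha,v_2,\dots,v_j$. So $\beta_1,\dots,\beta_d$ is a basis. By the second, twice the cosine of the angle between consecutive vectors is rational but not integral. It is therefore not an algebraic integer, and the angle is an irrational multiple of $\pi$.

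A $K$-invariant vector is annihilated by $H_0$. Applied to $a_j$, this says that every charge occurring in $a_1$ is orthogonal to $\beta_j$. Hence $a_1\in\mathcal F$. On $\mathcal F$ the $s_j$ act as ordinary orthogonal transformations. By (11) we have $a_j\in U_\alpha$, which means $a_1\in U_{\beta_j}$. Now (12) gives $a_1\in\mathrm{Vir}$. All later maps in (8) fix Vir pointwise, so $T_nb=a_1$, and (10) is proved.

The example (2) is handled in the same way. Since $r^2$ is irrational, the chiral lattices before the orbifold are $\mathbb Z\alpha$ and $\mathbb Z\bar\alpha$. The gluing matrix of the diagonal D1-brane is, up to sign, the reflection in the diagonal. So $\Omega\bar\alpha$ and $\alpha$ meet at an irrational multiple of $\pi$. In particular $T_*$ annihilates all charged states of $\bar V$, and acts by $\Omega$ on the neutral ones.

The shift $z$ acts as a half-turn about the Cartan axis in both SU(2) groups. The map $kT_*\bar k^{-1}$ sends the weight-one space onto $k\mathfrak h$, which $z$ does not preserve. Hence (2) is elementary. The chiral algebras of the orbifold are the $z$-invariant parts of $V$ and $\bar V$, and $T_B$ is the compression of $kT_*\bar k^{-1}$ to them.

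Suppose that $T_B$ preserves the norm of $b$. Then $b'=\bar k^{-1}b$ is neutral, and it is fixed by the half-turn $\bar k^{-1}z\bar k$. The axis of this half-turn is neither parallel nor orthogonal to the Cartan axis. Together with the Cartan subgroup it therefore generates SO(3), and so $b'\in U_{\bar\alpha}$. Likewise $\Omega b'$ is neutral and fixed by $k^{-1}zk$, so that $\Omega b'\in U_\alpha$. By (12),
$$\Omega b'\in U_\alpha\cap U_{\Omega\bar\alpha}=\mathrm{Vir},$$
and hence $T_Bb\in\mathrm{Vir}$.

## 6. Annulus amplitudes and factorization

It remains to show that different parameters give different boundary conditions. We prove that the vacuum multiplicities in the annulus amplitudes are
$$N\big(B(x_0,\dots,x_n),\,B(x'_0,\dots,x'_n)\big)=\prod_{j=0}^n\delta_{x_j,x'_j}. \tag{15}$$
For equal parameters this is the result of section 4. Suppose now that the left-hand side is non-zero. By (3), $B_n=zB'_n$ for some $z\in\mathbb Z_\ell$. By (9) this implies $k_n\mathfrak h=z\,k_n'\mathfrak h$. So $\theta_n=\theta'_n$, and $\varphi_n-\varphi'_n$ is a multiple of $2\pi/\ell$. In our parameter range this forces $x_n=x'_n$ and $z=1$.

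Removing $k_n$ leaves $D_nB_{n-1}=D_nB'_{n-1}$. By (3) again, $B_{n-1}=zB'_{n-1}$ for some $z\in Z_n$. The argument can be repeated down to $j=0$. This establishes (15), and with it the result stated in section 1.

In [1] the reflection coefficients are characterized by the factorization of two-point functions in the boundary channel. We now verify this constraint for (2) and (7) without using rule (b). The argument adapts the mutual exclusion of order and disorder in spin chains [22].

Work on the Minkowski half-plane, with the bounded observables localized in compact subsets of a spacelike wedge whose tip lies on the boundary. These observables do not depend on the boundary condition. The latter enters through the vacuum state $\omega$, which is invariant under the dilations $\delta_\mu$ about the tip. For large $\mu$ an observable $\delta_\mu C$ is spacelike to a given $A$, and factorization reads
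$$\lim_{\mu\to\infty}\omega(A\,\delta_\mu C)=\omega(A)\,\omega(C). \tag{16}$$
This holds for flat branes, and it is preserved by bulk symmetries and isomorphisms. We show that it is also preserved by a cyclic orbifold, provided that $\omega\circ z\ne\omega$ for all $z\neq1$. That condition was checked above for each orbifold we use.

The state belonging to $B^Z$ is $\omega'=\omega\circ\mathcal E$. Here $\mathcal E$ projects the observables of the $\Gamma'$-theory on those with charges in $\Gamma_0$. It is an average over the dual orbifold group, so $\omega'$ is positive. Let $W$ be a localized unitary exponential of the bosons [23], with a charge $\gamma$ that generates $\Gamma'/\Gamma_0$. Decompose
$$A=\sum_{p=0}^{m-1}A_pW^p,\qquad C=\sum_{p=0}^{m-1}W^{-p}C_p ,$$
where $A_p$ and $C_p$ have charges in $\Gamma_0$. Then
$$\omega'(A\,\delta_\mu C)=\sum_p\omega(X_p),\qquad X_p=A_p\,W^p\,\delta_\mu(W^{-p}C_p).$$
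The term $p=0$ tends to $\omega(A_0)\,\omega(C_0)=\omega'(A)\,\omega'(C)$.

Now let $p\ne0$. The factor $W^p\delta_\mu(W^{-p})$ is an exponential of the currents. Their smearing function is constant, equal to $2\pi p\gamma$ up to sign, between the two localization regions. In the $\Gamma$-theory we therefore have
$$X_pY=z(Y)\,X_p$$
for all $Y$ localized in between. Here $z$ multiplies charge $\gamma'$ by $\exp(\pm2\pi i\,p\,\gamma\cdot\gamma')$, and is a non-trivial element of $Z$.

Choose a self-adjoint $Y$ with $\omega(zY)\ne\omega(Y)$. Let $\bar Y$ be the mean of $\nu$ widely spaced dilates of $Y$, all lying beyond the regions of $A$ and $W$. By (16), the variances of $\bar Y$ and $z\bar Y$ in the state $\omega$ are at most $\epsilon_\nu^2$, where $\epsilon_\nu\to0$. For large $\mu$ the operator $\bar Y$ lies between the two regions, and the Cauchy–Schwarz inequality gives
$$|\omega(X_p)|\;|\omega(Y)-\omega(zY)|\le2\,\epsilon_\nu\,\|A_p\|\,\|C_p\| .$$
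Letting first $\mu$ and then $\nu$ tend to infinity shows that $\omega(X_p)\to0$. Thus $\omega'$ satisfies (16).

Distinct states obeying (16) are linearly independent. Indeed, iterating (16) turns a relation $\sum_ic_i\,\omega_i=0$ into $\sum_ic_i\,\omega_i(A)^p=0$ for all $p$ and $A$. Hence two $Z$-orbit sums agree only if the orbits agree. This can replace rule (b) in the proof that our boundary conditions are distinct.

## 7. Outlook

Each step in (7) is the simplest case of the analysis in [1], a free orbit of a cyclic group. Yet after $d+1$ steps no extended symmetry is left, while the $g$-factor is still finite. These boundary conditions therefore occur in no classifying algebra for a subalgebra strictly larger than Vir. Since $n$ is arbitrary, the elementary boundary conditions of one rational theory contain families of unbounded dimension. This remains true after dividing by the finite-dimensional group generated by the bulk currents.

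Nor can they all be described by a classifying algebra of the usual kind for Vir itself. Take $\alpha\in\Lambda$. Suppose that the span of the spinless Virasoro primaries were an algebra, with products given by finite sums, such that the reflection coefficients of every elementary boundary condition form a one-dimensional representation. By section 4, $D\,k(x)\,D\,B_0$ is elementary for $0<\theta<\pi/3$. As $\theta\to0$ its boundary state tends to
$$m\,s^2P|B_0\rangle=\sum_{z\in Z}\tau z|B_0\rangle .$$
Here we used that $s^2$ fixes the currents, so that it acts by a character of $\Gamma_0$, which extends to a symmetry $\tau$ of the $\Gamma$-theory.

A pointwise limit of one-dimensional representations is again one. This limit would be the mean of $m$ distinct one-dimensional representations, which contradicts their linear independence. A similar degeneration into a superposition occurs at $c=1$ [8]. A universal classifying algebra, as envisaged in [1], must therefore allow infinite sums.

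We have not classified all conformal boundary conditions of these theories, and the rational tori with $d=2,3$ that do not represent 2 are not covered. We have also not computed the open string spectra above the vacuum; their existence rests on rule (b). The remote detectability proposal of [11] suggests that $K$ and the $D_j$, together with the Verlinde lines, generate all unitary topological lines of the chiral algebra after closure. A proof would turn the present construction into a route to the full classification.
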